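\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tin}{t_{\mathrm{in}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Long-time asymptotics for the Short Wave equation]{The Short Wave equation on the half-line: long-time asymptotics for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of the Short Wave equation on the half-line $x\ge0$. The data may be large, $u(0,t)$ may change sign any number of times, and nothing is assumed about the unknown boundary values. The only boundary datum is the value of $1-u_{xx}$ at the times of inflow. It must stay between two positive constants, but it need not converge.

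We prove that every solution tends to the rest state in the energy norm. For data of bounded variation we find the leading term: up to $o(t^{-1/2})$, the energy in $(x,\infty)$, $x>0$, is $t^{-1/2}$ times an explicit sum over the times at which the boundary switches to inflow. These switches leave standing fronts with a Painlev\'e~III profile. It follows that rapid decay of the boundary values, the usual hypothesis of long-time analysis by the Unified Transform Method, can fail for smooth data. The proofs rest on positive conservation laws generated by the Weyl function.
\end{abstract}

\maketitle

\section{Introduction}

The Short Wave (SW) equation
\begin{equation}\label{SW1}
u_{txx}-2u_x+2u_xu_{xx}+uu_{xxx}=0,
\end{equation}
also called the dispersive Hunter--Saxton equation, is the high-frequency limit of the Camassa--Holm (CH) equation with linear dispersion. Put $m=-u_{xx}$. If $m+1>0$ and $u$ decays as $x\to+\infty$, then \eqref{SW1} is a continuity equation for the density $\rho=\sqrt{m+1}$:
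\begin{equation}\label{SW}
\rho_t+(u\rho)_x=0,\qquad u(x,t)=-\int_x^\infty(x'-x)\bigl(\rho^2(x',t)-1\bigr)\dd x'.
\end{equation}
The equation is integrable. The spatial part of its Lax pair is the string equation $\psi_{xx}=-k^2\rho^2\psi$, and a change of the spatial variable leads to the sinh--Gordon equation in light-cone coordinates \cite{DP}.

On the line, the long-time asymptotics has been obtained by the Riemann--Hilbert (RH) approach \cite{BSZ,JXF}; for global existence, see \cite{DL}.

Initial-boundary value (IBV) problems for integrable equations are usually treated by the Unified Transform Method (UTM) of Fokas \cite{F02,FL}. Its RH problem involves more boundary values than can be prescribed. Long-time formulas are therefore usually derived under the hypothesis that the unknown boundary values decay fast enough; see \cite{FIS} for the nonlinear Schr\"odinger equation and \cite{BS08,BS09} for the CH equation. Verifying this hypothesis is a separate problem, solved for the Schr\"odinger equation with certain classes of decaying Dirichlet data in \cite{AK}.

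Karpenko, Shepelsky and Tylevna \cite{KST} developed the UTM for the SW equation on the half-line (see also \cite{K} for the sine-Gordon equation). They pointed out that the solution itself decides whether $x=0$ is an inflow or an outflow boundary. They obtained RH representations on finite time intervals on which $u(0,t)$ keeps its sign, and they named the long-time asymptotics as a problem for further study.

In the present paper we address this problem. We supplement \eqref{SW} with the conditions
\begin{equation}\label{data}
\rho(x,0)=\rho_0(x),\qquad \rho(0,t)=g(t)\quad\text{whenever }u(0,t)>0.
\end{equation}
In the notation of \cite{KST}, $g=\sqrt{1-v_2}$. The same inflow condition is used for the CH equation in \cite{P,N}. The energy to the right of $x$ and the excess mass are
\[
\mathcal E(x,t)=\int_x^\infty(\rho(x',t)-1)^2\dd x',\qquad \nu(t)=\int_0^\infty(\rho(x,t)-1)\dd x.
\]

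We obtain three results, none of which requires small data or a sign condition on $u(0,t)$. First, if $g$ stays between two positive constants, then every solution satisfies
\[
\mathcal E(0,t)\to0,\qquad \|u(\cdot,t)\|_{W^{1,\infty}}\to0\qquad(t\to\infty).
\]
Thus no such boundary datum, periodic or otherwise, can sustain a wave. Second, for data of bounded variation and every $x>0$,
\begin{equation}\label{intro}
\lim_{t\to\infty}\sqrt t\,\mathcal E(x,t)=\frac{4\sqrt2}{\pi}\sum_{s\in\mathcal T}\sqrt{(-\nu(s)-x)_+}\;\ln\frac{g(s)+\rho(0+,s)}{2\sqrt{g(s)\rho(0+,s)}},
\end{equation}
where $\mathcal T$ is the set of times $s$ such that $\nu(t)>\nu(s)$ for all $t>s$. Each nonzero term comes from a front which comes to rest at $x=-\nu(s)$ and has a Painlev\'e~III profile. Third, for a large class of smooth data the limit \eqref{intro} is positive for small $x$, and then the boundary values do not decay rapidly.

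We do not use RH problems. The main tool is the Weyl function of the string, whose time evolution is a classical device (see, e.g., \cite{S}). For real spectral parameter we use the associated conservation laws to control high frequencies, following an idea of Killip and Vi\c{s}an \cite{KV}. For complex spectral parameter we use positive quantities related to Kotani's identities \cite{Ko} and to the entropy function of Bessonov and Denisov \cite{BD}. The logarithm in \eqref{intro} is the analogue of the Zakharov--Manakov amplitude \cite{ZM}. Painlev\'e~III layers are known in characteristic problems of nonlinear optics \cite{FM,LM}, where the boundary is fixed, and \cite{LM} also finds decay too slow for the simplest scattering theory. The main new steps here are an estimate at the free boundary that is uniform in the spectral parameter (Proposition~\ref{p:high}) and the derivation of a linear transport equation for large solutions (Proposition~\ref{p:transport}).

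The paper is organized as follows.

In Section~\ref{s:y}, we rewrite the IBV problem as a free boundary problem for the sinh--Gordon equation and derive bounds that are uniform in time.

In Section~\ref{s:weyl}, we introduce the Weyl function and its conservation laws.

In Section~\ref{s:relax}, we prove convergence to the rest state; see Theorem~\ref{t:relax}.

In Section~\ref{s:quarter}, we analyze the sinh--Gordon equation in a quarter plane with data of bounded variation.

In Section~\ref{s:main}, we return to the IBV problem and prove \eqref{intro} and its consequences; see Theorem~\ref{t:main} and Corollary~\ref{c:slow}.

\begin{notations*}
We write $a_+=\max\{a,0\}$ and $W(z)=2(\cosh z-1)$. For real $z$,
\begin{equation}\label{W}
\eul^{|z|}-1\le W(z)+\sqrt{W(z)},\qquad \eul^{|z|}\le2+W(z).
\end{equation}
One-sided limits are denoted by $f(y\pm)$, and the variation measure of $f$ by $|\mathrm df|$. In Sections~\ref{s:y}--\ref{s:relax}, the constants $C$ depend only on the number $\Lambda$ in \eqref{hyp}.
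\end{notations*}

\section{The IBV problem in $y,t$ variables}\label{s:y}

Throughout the paper, $\rho_0$ and $g$ are continuous on $[0,\infty)$ and, for some $\Lambda\ge1$,
\begin{equation}\label{hyp}
\Lambda^{-1}\le\rho_0,\,g\le\Lambda,\qquad \int_x^\infty(\rho_0-1)^2\dd x'\le\frac{\Lambda}{(1+x)^4}.
\end{equation}

\subsection{Solutions and the mass coordinate}

Let $\rho\in C([0,T];L^1_{\rm loc}[0,\infty))$ be such that $\ln\rho$ and $(1+x)^4\mathcal E(x,t)$ are bounded. Then $u$ and $u_x$ are bounded and continuous. If \eqref{SW} holds in the sense of distributions, there is a locally Lipschitz function $y(x,t)$ with
\[
y_x=\rho,\qquad y_t=-u\rho,\qquad y(0,0)=0.
\]
Put $\eta(t)=y(0,t)$. Averaging $y_t$ over $0<x<h$ and letting $h\to0$, we get $\eta'(t)=-u(0,t)\rho_b(t)$ for a.e.\ $t$, where $\rho_b$ is bounded and positive.

\begin{definition}
Such a function $\rho$ is a \emph{solution} of \eqref{SW}, \eqref{data} on $[0,T]$ if $\rho(\cdot,0)=\rho_0$ and $\rho_b(t)=g(t)$ for a.e.\ $t$ with $u(0,t)>0$. A \emph{global solution} is a solution on every $[0,T]$.
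\end{definition}

Classical solutions with the decay assumed in \cite{KST}, locally uniformly in $t$, belong to this class. The class has to allow jumps of $\rho$, since these are in general created when inflow resumes.

As $x\to\infty$, we have $y-x\to\eta+\nu$ and $y_t\to0$. Hence
\begin{equation}\label{mass}
\eta(t)+\nu(t)=\nu_0:=\nu(0).
\end{equation}
Let $x(y,t)$ be the inverse of $y(\cdot,t)$. On $\Omega=\{(y,t):y\ge\eta(t)\}$ put
\[
r(y,t)=\ln\rho(x(y,t),t),\qquad v(y,t)=u_x(x(y,t),t).
\]
For $y>\eta(t)$, let $\tin=\tin(y,t)$ be the last time $s\in[0,t]$ with $\eta(s)=y$, and put $r_{\rm in}=\ln g(\tin)$. If there is no such time, put $\tin=0$ and $r_{\rm in}=\ln\rho_0(x(y,0))$.

\begin{proposition}\label{p:rep}
For every $t$ and a.e.\ $y>\eta(t)$,
\begin{equation}\label{rep}
r(y,t)=r_{\rm in}-\int_{\tin}^t v(y,s)\dd s.
\end{equation}
\end{proposition}

\begin{proof}
We have $x_t=u(x,t)$ a.e. By continuity, each curve $x(y,\cdot)$ is a characteristic as long as $y>\eta(t)$. Since $u$ is $C^1$ in $x$, the distance between neighboring characteristics is multiplied, to first order, by $\exp\int v\dd s$. As $x_y=\eul^{-r}$, this proves \eqref{rep} for characteristics starting at $t=0$.

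The Lipschitz function $\eta$ maps null sets, and the set of its critical points, to null sets. For a.e.\ remaining $y$ we therefore have $\eta'(\tin)=-g(\tin)u(0,\tin)<0$. Let $y'\uparrow y$. The entry time $t'$ of $y'$ decreases to $\tin$. At time $t'$ the two characteristics are at distance $(u(0,\tin)+o(1))(t'-\tin)$, while $y-y'=(g(\tin)u(0,\tin)+o(1))(t'-\tin)$. Thus $x_y(y,t)=g(\tin)^{-1}\exp\int_{\tin}^tv\dd s$.
\end{proof}

We take \eqref{rep} as the definition of $r$ for all $y>\eta(t)$. Since $\tin$ is monotone in $y$, the function $r(\cdot,t)$ has one-sided limits everywhere and is continuous outside a countable set. We arrive at the sinh--Gordon system
\begin{equation}\label{shG}
r_t=-v,\qquad v(y,t)=2\int_y^\infty\sinh r\dd y'.
\end{equation}
By \eqref{mass},
\begin{equation}\label{xy}
x(y,t)=y-\nu_0+\int_y^\infty(1-\eul^{-r})\dd y'.
\end{equation}
Since $\partial_tW(r)=vv_y$, the energy satisfies
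\begin{equation}\label{E}
E(y,t):=\mathcal E(x(y,t),t)=\int_y^\infty W(r)\dd y',\qquad E_t=-\tfrac12v^2.
\end{equation}

\subsection{Bounds uniform in time}

We shall integrate along the edge of the region occupied by the characteristics that survive until time $T$. An \emph{envelope} is a function
\[
Y(t)=\max\Bigl\{y_0,\ \max_{t\le s\le T}\eta(s)\Bigr\},\qquad 0\le t\le T,
\]
where $y_0\in[-\infty,\infty)$. It is Lipschitz and nonincreasing.

Let $Z$ and $Z_t$ be continuous on $\Omega$, and let $Z_y=G(y,t,r(y,t))$ with $G$ continuous. Then $Z(Y(t),t)$ is Lipschitz, and for a.e.\ $t$
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}Z(Y(t),t)=Z_t-G(Y(t),t,\ln g(t))\,|Y'(t)|.
\end{equation}
Indeed, the increment over $[t_1,t_2]$ equals
\[
\int_{t_1}^{t_2}Z_t(Y(t_1),s)\dd s-\int_{Y(t_2)}^{Y(t_1)}Z_y(y,t_2)\dd y.
\]
In the last integral $\tin(y,t_2)\in[t_1,t_2]$, so \eqref{rep} gives $r(y,t_2)=\ln g(t_1)+o(1)$ as $t_2\downarrow t_1$. In particular,
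\begin{equation}\label{bal}
\frac{\mathrm d}{\mathrm dt}E(Y(t),t)=-\tfrac12v^2+W(\ln g)\,|Y'|.
\end{equation}

\begin{proposition}\label{p:bounds}
Every solution on $[0,T]$ satisfies, on $\Omega$,
\[
|\eta|+|x-y|+|u|+|u_x|\le C,\qquad E(y,t)\le C(1+|y|)^{-4},\qquad |r|\le C(1+t),
\]
and $\int_0^Tv(Y(t),t)^2\dd t\le C$ for every envelope. Moreover,
\begin{equation}\label{omega}
\int_y^\infty(1+|y'|)(\eul^{|r|}-1)\dd y'\le\omega(E(y,t)),
\end{equation}
where $\omega$ is bounded and nondecreasing, depends only on $\Lambda$, and $\omega(0+)=0$.
\end{proposition}

\begin{proof}
Let $Y_*=\max_{[0,T]}\eta\ge0$. Integrating \eqref{bal} with $y_0=y\ge\eta(T)$ gives
\begin{equation}\label{Eb}
E(y,T)\le E(\max\{y,Y_*\},0)+C(Y_*-y)_+.
\end{equation}
By \eqref{hyp}, $E(y,0)\le C(1+y)^{-4}$. Also, by \eqref{W} and the Cauchy--Schwarz inequality on dyadic intervals, a bound $E(y',t)\le C(1+|y'|)^{-4}$ for $y'\ge y\ge-C$ implies \eqref{omega}.

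Apply \eqref{Eb} with $T$ replaced by a time $t_*$ such that $\eta(t_*)=Y_*$. We get $E(y,t_*)\le E(y,0)$ for $y\ge Y_*$. Since $x(Y_*,t_*)=0$, formula \eqref{xy} gives $Y_*\le C$. Now \eqref{Eb} yields $E(y,T)\le C(1+y)^{-4}$ for $y\ge\max\{0,\eta(T)\}$.

If $\mu=-\eta(T)>0$, then $x(0,T)\le C$ by \eqref{xy}, and $E(-\mu,T)\le C(1+\mu)$ by \eqref{Eb}. Hence, at time $T$,
\begin{equation}\label{CS}
\mu^2\le\int_{-\mu}^0\eul^{-r}\dd y\int_{-\mu}^0\eul^{r}\dd y\le x(0,T)\bigl(2\mu+E(-\mu,T)\bigr)\le C(1+\mu),
\end{equation}
so $\mu\le C$. The same argument applies at all earlier times. This proves the bounds on $\eta$ and $E$, and \eqref{omega}. The other bounds follow from \eqref{rep}, \eqref{xy}, \eqref{bal} and $|m|\dd x=2|\sinh r|\dd y$.
\end{proof}

Our theorems apply to every global solution, and uniqueness is not used. For completeness we check that such solutions exist, by a fixed point argument of the kind used in \cite{P}.

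\begin{proposition}
Under \eqref{hyp}, a global solution exists.
\end{proposition}

\begin{proof}
Let $b$ and $b_x$ be bounded and continuous. Follow the characteristic of $b$ backward from $(x,t)$ until it first meets $x=0$ or $t=0$, at a time $s$. Define $\rho[b](x,t)$ as $\exp(-\int_s^tb_x)$ times the value of $g$ or $\rho_0$ at that point. This function solves $\rho_t+(b\rho)_x=0$, with inflow density $g$.

Extend $b$ to $x<0$. The position at time $t$ of the characteristic through $(0,s)$ is a $C^1$ function of $s$, with derivative $-b(0,s)\exp\int_s^tb_x$. By Sard's lemma, for every $t$ and a.e.\ $x$ the backward characteristic exits transversally and away from the corner. At such points $\rho[b]$ depends continuously on $(x,t)$, and on $(b,b_x,\rho_0)$ under locally uniform convergence.

Multiply $\rho_0-1$ by a cutoff, so that it vanishes for $x\ge L$. Let $\mathcal K$ be the set of $b\in C([0,L];C^1[0,\infty))$ with $b=0$ for $x\ge L$ and $|b_x|\le M$. Define $\mathcal Sb\in\mathcal K$ by letting $\partial_x\mathcal Sb$ be the truncation of $\int_x^\infty(\rho[b]^2-1)\dd x'$ to $[-M,M]$. The function $w=\rho[b]^2$ is bounded and satisfies $w_t+(bw)_x=-b_xw$. So $\partial_x\mathcal Sb$ is Lipschitz in $(x,t)$, uniformly on $\mathcal K$. Thus $\mathcal S$ is continuous and compact, and it has a fixed point by Schauder's theorem. This is a solution as long as the truncation is inactive. If $M$ exceeds the bound on $|u_x|$ in Proposition~\ref{p:bounds}, the truncation is never active.

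The bounds of Proposition~\ref{p:bounds} do not depend on $L$, and $u_{xt}=u(1+\rho^2)-u_x^2/2$. Along a sequence $L\to\infty$, therefore, $u$ and $u_x$ converge locally uniformly, and $\rho$ converges a.e.\ for every $t$. The limit is a global solution.
\end{proof}

\section{The Weyl function and conservation laws}\label{s:weyl}

\subsection{The Weyl function}

Put $k=\ii\kappa$ with $\Re\kappa>0$. The Jost solution of $\psi_{xx}=\kappa^2\rho^2\psi$ is defined by
\begin{equation}\label{Jost}
\eul^{\kappa x}\psi(x)=1+\frac\kappa2\int_x^\infty\bigl(1-\eul^{-2\kappa(x'-x)}\bigr)\eul^{\kappa x'}\psi(x')\,m(x')\dd x'.
\end{equation}
Integration by parts gives
\[
-\kappa^{-1}\psi_x\bar\psi=\int_x^\infty\bigl(\kappa^{-1}|\psi_x|^2+\kappa\rho^2|\psi|^2\bigr)\dd x'.
\]
Hence $\psi\ne0$, and the Weyl function $N=-\psi_x/(\kappa\psi)$ has positive real part. It satisfies $N_x=\kappa(N^2-\rho^2)$. Regard it as a function of $(y,t,\kappa)$ and put
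\[
\phi=\ln N,\qquad \delta=r-\phi.
\]
By \eqref{Jost}, $\phi$ is continuous on $\Omega$ and analytic in $\kappa$, and $\phi(\bar\kappa)=\overline{\phi(\kappa)}$. It tends to zero as $y\to\infty$ and is integrable in $y$, locally uniformly in $(t,\kappa)$.

\begin{proposition}
We have
\begin{equation}\label{Back}
\phi_y=-2\kappa\sinh\delta,\qquad \phi_t=\kappa^{-1}\sinh\phi-v,\qquad \delta_t=-\kappa^{-1}\sinh\phi.
\end{equation}
\end{proposition}

\begin{proof}
The first equation is the Riccati equation for $N$. Take its difference quotients in $t$. They satisfy linear equations whose coefficient differs from $2\kappa$ by a function that is integrable in $y$, uniformly in the step. Solving from $y=+\infty$ and passing to the limit, we find that $\phi_t$ is the unique bounded solution of $q_y=2\kappa\cosh\delta\,(q+v)$. The function $q=\kappa^{-1}\sinh\phi-v$ is such a solution, because
\[
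q_y=-2\cosh\phi\sinh\delta+2\sinh(\phi+\delta)=2\cosh\delta\sinh\phi.
\]
The third equation follows from \eqref{shG}.
\end{proof}

System \eqref{Back} is a form of the classical B\"acklund transformation. It implies $2\kappa^2\partial_tW(\delta)=\partial_yW(\phi)$. Therefore
\begin{equation}\label{D}
D(y,t,\kappa):=\int_y^\infty W(\delta)\dd y'\quad\text{satisfies}\quad D_t=-\frac{W(\phi)}{2\kappa^2}.
\end{equation}

\subsection{Real spectral parameter}

For $\kappa>0$, the functions $\phi$ and $\delta$ are real. They play the roles of the low-frequency and high-frequency parts of $r$.

\begin{proposition}\label{p:real}
For $\kappa>0$ the following properties hold.
\begin{enumerate}[\rm(i)]
\item The energy splits as
\begin{equation}\label{split}
E=D+\int_y^\infty W(\phi)\Bigl(1+\tfrac12W(\delta)\Bigr)\dd y'+\frac{W(\phi)}{2\kappa}.
\end{equation}
In particular, $D\le E$, $\int_y^\infty W(\phi)\dd y'\le E$, and $W(\phi)\le2\kappa E$.
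\item $|N(y,t,\kappa)-1|\le2\kappa\sup_{y'\ge y}|v(y',t)|$.
\item $|\phi|\le\sup|r(\cdot,t)|$. For fixed $(y,t)$, we have $\phi\to r(y+,t)$ and $D\to0$ as $\kappa\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Integrate the identity
\[
W(\phi+\delta)=W(\phi)+W(\delta)+\tfrac12W(\phi)W(\delta)+2\sinh\phi\sinh\delta,
\]
whose last term equals $-\partial_yW(\phi)/(2\kappa)$.

(ii) The function $f=N-1-\kappa u_x$ satisfies $f_x=\kappa(N^2-1)$ and vanishes at infinity. Wherever $|f|>\kappa\sup_{y'\ge y}|v|$, the function $N-1$ has the sign of $f$, so $|f|$ increases. Hence this inequality cannot hold anywhere to the right of $x(y,t)$.

(iii) In the same way, $|\phi|$ increases wherever it exceeds $\sup|r(\cdot,t)|$, which gives the first claim. Then $\phi_y=2\kappa a(\phi-r)$ with $1\le a\le C_t$, where $C_t$ does not depend on $\kappa$. For any constant $c$ we get $\partial_y|\phi-c|\ge2\kappa(|\phi-c|-C_t|r-c|)$, and so
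\[
|\phi(y)-c|\le2\kappa C_t\int_y^\infty\eul^{-2\kappa(y'-y)}|r(y')-c|\dd y'.
\]
Take $c=r(y+,t)$. Finally, $D\to0$ by dominated convergence on bounded intervals, the tails being controlled by $D\le E$.
\end{proof}

\subsection{Complex spectral parameter}

Write $\kappa=\sigma+\ii\xi$ and $\phi=\alpha+\ii\beta$, where $|\beta|<\pi/2$. Introduce the nonnegative functions
\[
P=\frac{2\cosh(\alpha-r)}{\cos\beta}-2,\qquad F=\frac{2\cosh\alpha}{\cos\beta}-2,\qquad \Gamma=-\ln\cos\beta,\qquad A=\sigma\int_y^\infty P\dd y'.
\]
For real $\kappa$ they reduce to $W(\delta)$, $W(\phi)$, $0$ and $\kappa D$. Note that
\begin{equation}\label{PF}
\Gamma\le\frac P2,\qquad \eul^{-|r|}\le\frac{P+2}{F+2}\le\eul^{|r|}.
\end{equation}

\begin{proposition}\label{p:complex}
We have
\begin{gather}
A+\Gamma=\Re(\kappa D),\qquad A_y=-\sigma P,\qquad A_t=-\frac{\sigma F}{2|\kappa|^2},\label{A}\\
|\partial_y\ln(F+2)|\le2|\xi|\,|\sinh r|+\sigma(P+2).\label{Harn}
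\end{gather}
In particular, $h:=A+\Gamma$ is a nonnegative harmonic function of $\kappa$, and $A$ is nonincreasing in $y$ and in $t$.
\end{proposition}

\begin{proof}
With $a=\alpha-r$, the first equation in \eqref{Back} reads
\begin{equation}\label{ab}
\alpha_y=2(\sigma\sinh a\cos\beta-\xi\cosh a\sin\beta),\qquad
\beta_y=2(\sigma\cosh a\sin\beta+\xi\sinh a\cos\beta).
\end{equation}
Since $\Gamma_y=\beta_y\tan\beta$, this gives $\Gamma_y+\Re(\kappa W(\delta))=\sigma P$. Integration in $y$ yields the first identity in \eqref{A}. The same computation with the second equation in \eqref{Back} gives
\[
\Gamma_t+\Re\frac{W(\phi)}{2\kappa}=\frac{\sigma F}{2|\kappa|^2}.
\]
Together with \eqref{D}, this is the formula for $A_t$. Finally, by \eqref{ab},
\[
\partial_y\ln(F+2)=-2\xi\,\frac{\sin\beta\sinh r}{\cosh\alpha}+2\sigma\Bigl(\tanh\alpha\sinh a\cos\beta+\cosh a\,\frac{\sin^2\beta}{\cos\beta}\Bigr).
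\]
The last bracket is at most $\cosh a/\cos\beta$ in modulus, which proves \eqref{Harn}.
\end{proof}

\section{Convergence to the rest state}\label{s:relax}

Waves of wave number $k$ travel toward the boundary with speed of order $k^{-2}$. So we have to show that the boundary cannot keep shifting a fixed amount of energy to higher and higher frequencies. The source term that \eqref{chain} produces for $D$ contains $\phi$, for which we have no bound uniform in $\kappa$. We remove this difficulty by adding a boundary term to $D$.

\begin{proposition}\label{p:high}
Let $Y$ be an envelope, $0\le t_1\le t_2\le T$, $\kappa>0$, and $B\ge1$. Then
\[
D(Y(t_2),t_2,\kappa)\le D(Y(t_1),t_1,\kappa)+\frac{|\phi(Y(t_1),t_1,\kappa)|}{\kappa}+CB\bigl(Y(t_1)-Y(t_2)\bigr)+\frac CB.
\]
\end{proposition}

\begin{proof}
Let $\theta(\phi)=\min\{1,B/(\cosh\phi-1)\}$. Define $H$ by $H(0)=0$ and $H'=(1-\theta)\tanh(\phi/2)$, so that $0\le H(\phi)\le|\phi|$. We use \eqref{chain}, \eqref{Back}, \eqref{D} and $\tanh(\phi/2)\sinh\phi=\cosh\phi-1$. Along $Y$, with $\delta=\ln g-\phi$, they give
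\[
\frac{\mathrm d}{\mathrm dt}\Bigl(D+\frac{H(\phi)}{\kappa}\Bigr)=-\frac{\theta(\cosh\phi-1)}{\kappa^2}-\frac{H'v}{\kappa}+\bigl(W(\delta)+2H'\sinh\delta\bigr)|Y'|.
\]
If $H'=0$, the sum of the first two terms is nonpositive. Otherwise it is at most $-B/\kappa^2+|v|/\kappa\le v^2/(4B)$. The coefficient of $|Y'|$ equals
\[
\frac{2\cosh(\ln g-\phi/2)}{\cosh(\phi/2)}-2-2\theta\tanh\frac\phi2\,\sinh\delta\le2\Lambda+2\Lambda\,\theta\cosh\phi\le2\Lambda(B+2).
\]
Integrate, and use $\int_0^Tv^2\dd t\le C$ from Proposition~\ref{p:bounds}.
\end{proof}

For the low frequencies we use Krein's uniqueness theorem \cite{KK,KW} in the following form. \emph{Let $\mathfrak m$ be a nonnegative locally finite measure on $[0,\infty)$. For $\kappa>0$, let $\psi$ be the positive nonincreasing solution of $\psi''=\kappa^2\psi\,\mathfrak m$. Then the function $\kappa\mapsto\psi'(0-)/\psi(0)$ determines $\mathfrak m$.} Here $\psi'(0-)=\psi'(0+)-\kappa^2\psi(0)\mathfrak m(\{0\})$.

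\begin{theorem}\label{t:relax}
Let the data satisfy \eqref{hyp}, and let $\rho$ be a global solution. Then, as $t\to\infty$,
\[
\mathcal E(0,t)\to0,\qquad\int_0^\infty(1+x)|m(x,t)|\dd x\to0,\qquad\|u(\cdot,t)\|_{W^{1,\infty}}\to0.
\]
Moreover, $\eta(t)\to\nu_0$, and $y(x,t)-x\to\nu_0$ uniformly in $x\ge0$.
\end{theorem}

\begin{proof}
By \eqref{xy} and \eqref{omega}, it suffices to prove the first limit. Let $\bar\eta=\limsup_{t\to\infty}\eta(t)$, and choose $T_n\to\infty$ with $\eta(T_n)\to\bar\eta$. Let $Y_n$ be the envelope with $T=T_n$ and $y_0=-\infty$.

\textbf{Step 1.} \emph{High frequencies.} Fix $B\ge1$. Choose $t_0$ so that $\eta\le\bar\eta+B^{-2}$ on $[t_0,\infty)$. Then $Y_n(t_0)-Y_n(T_n)\le2B^{-2}$ for large $n$. By Proposition~\ref{p:real}(iii), we can fix $\kappa$ so that
\[
D(\eta(t_0),t_0,\kappa)+\kappa^{-1}\sup|r(\cdot,t_0)|\le1/B.
\]
Proposition~\ref{p:high} now gives, for large $n$,
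\begin{equation}\label{Dsmall}
D(Y_n(t),t,\kappa)\le C/B,\qquad t_0\le t\le T_n.
\end{equation}

\textbf{Step 2.} \emph{Low frequencies.} For $\kappa'\in[1,2]$ we have $|\phi|\le C$ by Proposition~\ref{p:real}(i). Applying \eqref{chain} to $D$, we obtain
\[
\int_{t_0}^{T_n}W(\phi(Y_n(t),t,\kappa'))\dd t\le C.
\]
Hence there are $t_n\in[t_0,T_n]$ such that, with $y_n=Y_n(t_n)$,
\begin{equation}\label{Nlim}
\int_1^2W(\phi(y_n,t_n,\kappa'))\dd\kappa'\to0.
\end{equation}
We claim that
\begin{equation}\label{vsmall}
\sup_{y\ge y_n}|v(y,t_n)|\to0.
\end{equation}

Put $w_n(x)=\rho^2(x(y_n,t_n)+x,t_n)$ for $x\ge0$. By Proposition~\ref{p:bounds}, $\int_0^\infty(1+x)|w_n-1|\dd x\le C$. So every subsequence has a further subsequence along which $(w_n-1)\dd x$ converges against bounded continuous functions. The limit has the form $\mathfrak m-\mathrm dx$ with $\mathfrak m\ge0$.

By \eqref{Jost}, for each $\kappa'>0$ the functions $\eul^{\kappa'x}\psi_n$ associated with $w_n$ are uniformly bounded and uniformly Lipschitz. They converge locally uniformly to the solution $\eul^{\kappa'x}\psi$ of \eqref{Jost} for the limit measure. Also,
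\[
-\psi_n'(0)=\kappa'^2\int_0^\infty\psi_nw_n\dd x\to\kappa'^2\int_{[0,\infty)}\psi\dd\mathfrak m=-\psi'(0-).
\]
By \eqref{Nlim} and Fatou's lemma, $\psi'(0-)/\psi(0)=-\kappa'$ for a.e.\ $\kappa'\in[1,2]$. By analyticity this holds for all $\kappa'>0$. Krein's theorem gives $\mathfrak m=\mathrm dx$.

Thus the monotone functions $\int_0^xw_n\dd x'$ converge to $x$, and they do so locally uniformly. With the weighted bound above, this shows that $\int_x^\infty(w_n-1)\dd x'\to0$ uniformly, which is \eqref{vsmall}.

\textbf{Step 3.} \emph{The energy at the times $T_n$.} Return to the value of $\kappa$ fixed in Step~1. By \eqref{vsmall} and Proposition~\ref{p:real}(ii), $\sup_{y\ge y_n}|\phi(y,t_n,\kappa)|\to0$. For any $L>0$ we have $\int_L^\infty W(\phi)\dd y\le E\le CL^{-4}$. Hence $\int_{y_n}^\infty W(\phi)\dd y\to0$ at $t=t_n$. Now \eqref{split} and \eqref{Dsmall} give $E(y_n,t_n)\le C/B+o(1)$. By \eqref{bal},
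\[
E(\eta(T_n),T_n)\le C/B+CB^{-2}+o(1).
\]
Since $B$ is arbitrary, $\varepsilon_n:=E(\eta(T_n),T_n)\to0$. Then $\nu(T_n)\to0$ by \eqref{omega}, and $\bar\eta=\nu_0$ by \eqref{mass}.

\textbf{Step 4.} \emph{All times.} Put $z_n=\sup_{t\ge T_n}\eta(t)$, so that $z_n\to\nu_0$. Let $T\ge T_n$ and $\mu=z_n-\eta(T)$. By \eqref{E}, $E(z_n,T)\le\varepsilon_n$. So \eqref{xy} gives
\[
x(z_n,T)\le\ell_n:=z_n-\nu_0+\omega(\varepsilon_n).
\]
Arguing as in \eqref{CS} on the interval $(\eta(T),z_n)$, we get $\mu^2\le C\ell_n$. Finally, integrating \eqref{bal} over $[T_n,T]$ yields
\[
\mathcal E(0,T)\le\varepsilon_n+C\mu\le\varepsilon_n+C\sqrt{\ell_n}.
\]
The right-hand side does not depend on $T$ and tends to zero as $n\to\infty$.
\end{proof}

\begin{remark}
The lower bound on $g$ cannot simply be dropped. For every $\ell>0$, the function $u=\frac12(\ell-x)_+^2$ is a stationary solution of \eqref{SW} with $u(0,t)>0$ and $g\equiv0$.
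\end{remark}

\section{The sinh--Gordon equation in the quarter plane}\label{s:quarter}

Let a quadrant $\{y\ge y_-,\ t\ge t_0\}$ lie in the interior of $\Omega$, and translate it to $\{y\ge0,\ t\ge0\}$. All the identities of Section~\ref{s:weyl} remain valid. In this section we assume that $r_0=r(\cdot,0)$ satisfies
\begin{equation}\label{BV}
\int_{(0,\infty)}(1+y)\,|\mathrm dr_0|<\infty,
\end{equation}
and the constants $C$ may depend on this integral. Let $y_j>0$ be the jump points of $r_0$, and put
\[
J_j=r_0(y_j-)-r_0(y_j+),\qquad V(y)=\int_{(y,\infty)}|\mathrm dr_0|,\qquad \Phi(y)=2\sum_{y_j>y}\ln\cosh\frac{J_j}2.
\]

\subsection{The initial data and the decay rate}

\begin{proposition}\label{p:init}
For all $y,t\ge0$ and $\Re\kappa>0$ we have $A(y,t,\kappa)\le V(y)$. Moreover, $\kappa D(y,0,\kappa)\to\Phi(y)$ as $\kappa\to+\infty$.
\end{proposition}

\begin{proof}
Since $A$ is nonincreasing in $t$, we may take $t=0$. Regard $\Theta=\ln(1+P/4)$ as a function of $r$, $\alpha$ and $\beta$. Then
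\[
\Theta_r=\frac{\sinh(r-\alpha)}{\cosh(r-\alpha)+\cos\beta},\qquad|\Theta_r|\le1,
\]
and \eqref{ab} gives $\Theta_\alpha\alpha_y+\Theta_\beta\beta_y=\sigma P$. Let $r_0^c$ be the continuous part of $r_0$. The chain rule for functions of bounded variation yields
\[
A(y,0,\kappa)+\Theta(y+)=-\int_{(y,\infty)}\Theta_r\dd r_0^c+\sum_{y_j>y}\bigl(\Theta(y_j-)-\Theta(y_j+)\bigr).
\]
The right-hand side is at most $V(y)$, and $\Theta\ge0$.

For real $\kappa$ we have $A=\kappa D$, $\Theta=2\ln\cosh(\delta/2)$ and $\Theta_r=\tanh(\delta/2)$. By Proposition~\ref{p:real}(iii), $\delta(y+)\to0$ for every $y$, and $\delta(y_j-)\to J_j$. The limit follows by dominated convergence.
\end{proof}

\begin{proposition}\label{p:decay}
For $\kappa>0$ and $t>0$,
\begin{gather}
\int_0^\infty\!\!\int_0^\infty W(\phi)\dd y\dd t\le C\kappa,\qquad E(0,t)\le\frac C{\sqrt t},\label{smooth}\\
\int_0^\infty\kappa\bigl(D(y,0,\kappa)-D(y,t,\kappa)\bigr)\dd y\le\frac{C\sqrt t}{\kappa}.\label{early}
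\end{gather}
\end{proposition}

\begin{proof}
By \eqref{D},
\begin{equation}\label{vir}
\int_0^t\!\!\int_0^\infty W(\phi)\dd y\dd s=2\kappa^2\int_0^\infty\bigl(D(y,0,\kappa)-D(y,t,\kappa)\bigr)\dd y.
\end{equation}
This is at most $2\kappa\int_0^\infty V\dd y\le C\kappa$, which is the first estimate.

On an interval $I$ of length $1/\kappa$, the oscillation of $\phi$ is at most $2\kappa\int_I\cosh\delta\dd y\le2+\kappa D\le C$. Hence $\sup_yW(\phi)\le C(1+\kappa\int_0^\infty W(\phi)\dd y)$. Inserting this and $D\le C/\kappa$ into \eqref{split}, we get
\[
E(0,s)\le\frac C\kappa+C\int_0^\infty W(\phi(y,s,\kappa))\dd y.
\]
Average over $s\in[0,t]$. Since $E$ is nonincreasing in time, $E(0,t)\le C/\kappa+C\kappa/t$, and we take $\kappa=\sqrt t$. Finally, \eqref{early} follows from \eqref{vir} and $\int_0^\infty W(\phi)\dd y\le E(0,s)$.
\end{proof}

\subsection{Transport at the group velocity}

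Let $\lambda$ be a large parameter, and put
\begin{equation}\label{scale}
t=\lambda^2\tau,\qquad\kappa=\sigma+\ii\lambda\zeta,\qquad\sigma=\lambda^{1/4},\qquad A_\lambda(y,\tau,\zeta)=A(y,t,\kappa).
\end{equation}
By \eqref{A},
\begin{equation}\label{kin}
2\bigl(\zeta^2+\sigma^2\lambda^{-2}\bigr)\partial_\tau A_\lambda-\partial_yA_\lambda=\sigma(P-F).
\end{equation}
The right-hand side would be small if $r$ were uniformly small, which we do not know. However, at each time there are only boundedly many short intervals on which the energy is concentrated, and most values of $\zeta$ are not affected by them.

\begin{proposition}\label{p:transport}
For any $L,K,\tau_1>0$, uniformly in $\tau\ge\tau_1$,
\[
\int_{-K}^K\int_0^L\sigma|P-F|\dd y\dd\zeta\to0\qquad(\lambda\to\infty).
\]
\end{proposition}

\begin{proof}
Here the constants also depend on $L$, $K$ and $\tau_1$. Cover $(0,L)$ by at most $L\lambda+1$ adjacent intervals $I$ of length $1/\lambda$. Put
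\[
e_I=\lambda\int_IW(r)\dd y,\qquad a_I(\zeta)=\sigma\int_IP\dd y,
\]
and let $f_I(\zeta)\ge2$ be the value of $F+2$ at the left endpoint of $I$. By Propositions~\ref{p:init} and~\ref{p:decay},
\begin{equation}\label{sums}
\sum_Ie_I\le C,\qquad\sum_Ia_I(\zeta)\le C.
\end{equation}

\textbf{Step 1.} \emph{One interval.} By \eqref{Harn} and \eqref{sums}, the oscillation of $\ln(F+2)$ on $I$ is bounded. So $F+2$ is comparable to $f_I$ on $I$. By \eqref{W}, the averages of $\eul^{|r|}$ over $I$ are bounded. By Jensen's inequality, the averages of $\eul^{-|r|}$ are then bounded away from zero. Hence \eqref{PF} gives
\begin{equation}\label{af}
C^{-1}\frac{\sigma f_I}\lambda\le a_I+\frac{2\sigma}\lambda\le C\frac{\sigma f_I}\lambda.
\end{equation}
Also $|P-F|\le(\eul^{|r|}-1)(F+2)$. By \eqref{W} and \eqref{af},
\begin{equation}\label{err}
\sigma\int_I|P-F|\dd y\le C\sqrt{e_I}\,\frac{\sigma f_I}{\lambda}\le C\sqrt{e_I}\Bigl(a_I+\frac\sigma\lambda\Bigr).
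\end{equation}

\textbf{Step 2.} \emph{Averaging over $\zeta$.} Since $|\beta|<\pi/2$, we have $\Re\cosh(\phi/2)\ge\cosh(\alpha/2)/\sqrt2$. Therefore
\[
\ln(F+2)\le\ln2+|\alpha|+\Gamma\le h+C\Re\cosh(\phi/2).
\]
The right-hand side is a positive harmonic function of $\kappa$. Its value at $\kappa=\sigma+\lambda$ is bounded, because there $h=\kappa D\le C$ and $W(\phi)\le2\kappa E\le C$. The Poisson representation in the half-plane $\Re\kappa>\sigma$ thus gives $\int_{-K}^K\ln f_I\dd\zeta\le C$.

So the set of $\zeta\in[-K,K]$ with $f_I>\sqrt\lambda$ has measure at most $C/\ln\lambda$. On this set we use $a_I\le C$, and outside it we use \eqref{af}. For every $I$ this yields
\begin{equation}\label{one}
\int_{-K}^Ka_I\dd\zeta\le\frac C{\ln\lambda}+\frac{C\sigma}{\sqrt\lambda}.
\end{equation}

\textbf{Step 3.} \emph{Summation.} By the Cauchy--Schwarz inequality, $\sum_I\sqrt{e_I}\le C\sqrt\lambda$. Given $\varepsilon>0$, at most $C/\varepsilon$ intervals have $e_I>\varepsilon$, and they do not depend on $\zeta$. Sum \eqref{err}, using \eqref{one} for these intervals and \eqref{sums} for the others. The integral in the statement is then at most
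\[
\frac{C\sigma}{\sqrt\lambda}+C\sqrt\varepsilon+\frac C\varepsilon\Bigl(\frac1{\ln\lambda}+\frac\sigma{\sqrt\lambda}\Bigr).
\]
Let $\lambda\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The leading term}

\begin{theorem}\label{t:quarter}
Under \eqref{BV}, locally uniformly in $y>0$,
\[
\lim_{t\to\infty}\sqrt t\,E(y,t)=\frac{4\sqrt2}\pi\sum_j\sqrt{(y_j-y)_+}\,\ln\cosh\frac{J_j}2.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The limit equation.} The functions $A_\lambda$ are uniformly bounded and even in $\zeta$. Take any sequence $\lambda\to\infty$ along which they converge weak-$*$ in $L^\infty((0,\infty)^2\times\mathbb R)$. By \eqref{kin} and Proposition~\ref{p:transport}, the limit is annihilated by $2\zeta^2\partial_\tau-\partial_y$. It therefore has the form $\Psi(y+\tau/(2\zeta^2),\zeta)$, where $\Psi$ is bounded and even in its second argument.

Fix $p>0$ and put $\kappa_p=\sigma+\lambda p$. The nonnegative harmonic function $h$ is bounded on the real axis. So its Poisson representation in $\Re\kappa>\sigma$ has no linear term:
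\[
\kappa_pD(y,\lambda^2\tau,\kappa_p)=\frac1\pi\int_{\mathbb R}\frac{p}{p^2+\zeta^2}\,(A+\Gamma)(y,\lambda^2\tau,\sigma+\ii\lambda\zeta)\dd\zeta.
\]
By \eqref{PF} and Proposition~\ref{p:init}, $\int_0^\infty\Gamma\dd y\le C/\sigma$. Hence, in the sense of distributions in $(y,\tau)$,
\begin{equation}\label{Dlim}
\kappa_pD(y,\lambda^2\tau,\kappa_p)\to\mathcal D_p(y,\tau):=\frac1\pi\int_{\mathbb R}\frac{p\,\Psi(y+\tau/(2\zeta^2),\zeta)}{p^2+\zeta^2}\dd\zeta.
\end{equation}

\textbf{Step 2.} \emph{The initial condition.} By Proposition~\ref{p:init} and \eqref{early}, for a.e.\ $\tau$,
\[
\|\mathcal D_p(\cdot,\tau)-\Phi\|_{L^1(0,\infty)}\le C\sqrt\tau/p.
\]
Let $\tau\to0$ and use the continuity of translations in $L^1_{\rm loc}$. For a.e.\ $y$ and all rational $p>0$ we get
\[
\int_{\mathbb R}\frac{\Psi(y,\zeta)-\Phi(y)}{p^2+\zeta^2}\dd\zeta=0.
\]
The numerator is bounded and even in $\zeta$, and the Stieltjes transform is injective. So $\Psi(y,\zeta)=\Phi(y)$ a.e. In particular, \eqref{Dlim} holds without passing to a subsequence.

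\textbf{Step 3.} \emph{Recovery of the energy.} By Proposition~\ref{p:real}(i), for $\kappa>0$,
\[
0\le E-D\le\int_0^\infty W(\phi)\dd y'+\kappa E(0,t)^2+\frac{W(\phi)}{2\kappa}.
\]
Take $\kappa=\kappa_p$ and $t=\lambda^2\tau$, multiply by $\lambda$, and integrate over a compact set $Q\subset(0,\infty)^2$. By \eqref{smooth}, the three terms on the right contribute at most $C_Q\kappa_p/\lambda$, $C_Q\kappa_p/\lambda$ and $C_Q/\kappa_p$. Therefore
\[
\limsup_{\lambda\to\infty}\iint_Q\lambda\,|E(y,\lambda^2\tau)-D(y,\lambda^2\tau,\kappa_p)|\dd y\dd\tau\le C_Q\,p.
\]
Letting $p\to0$ in \eqref{Dlim}, we conclude that, in the sense of distributions,
\[
\lambda E(y,\lambda^2\tau)\to\frac1\pi\int_{\mathbb R}\Phi\Bigl(y+\frac\tau{2\zeta^2}\Bigr)\frac{\mathrm d\zeta}{\zeta^2}=\frac4\pi\sum_j\sqrt{\frac{2(y_j-y)_+}\tau}\,\ln\cosh\frac{J_j}2.
\]
The series converges locally uniformly by \eqref{BV}, so the limit is continuous. The left-hand side is monotone in $y$ and in $\tau$. Hence the convergence is locally uniform, and we may set $\tau=1$.
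\end{proof}

\subsection{The Painlev\'e III fronts}

For $J\in\mathbb R$, let $R_J$ be the solution of
\begin{equation}\label{PIII}
(zR')'+2\sinh R=0,\qquad R(0)=J,
\end{equation}
that is regular at $z=0$. This is the sinh--Gordon form of the third Painlev\'e equation. The quantity $zR'^2/2+W(R)$ has derivative $-R'^2/2$. So $R_J$ exists for all $z\ge0$, and $|R_J|\le|J|$.

\begin{proposition}\label{p:front}
Let $y_0>0$ and $J=r_0(y_0-)-r_0(y_0+)$. As $T\to\infty$,
\[
\frac1T\int_0^T\bigl(\eul^{|r(y_0+,t)|}-1\bigr)\dd t\to0,\qquad r(y_0-z/T,T)-r(y_0+,T)\to R_J(z),
\]
the second limit being uniform for $z$ in bounded subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Take $\kappa=T$. We use \eqref{D}, the monotonicity of $D$ in $y$, and the estimate \eqref{early} averaged over $(y_0,y_0+\varepsilon)$. They give
\begin{align*}
\frac1{2T}\int_0^TW(\phi(y_0,t,\kappa))\dd t&=\kappa\bigl(D(y_0,0,\kappa)-D(y_0,T,\kappa)\bigr)\\
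&\le\kappa\bigl(D(y_0,0,\kappa)-D(y_0+\varepsilon,0,\kappa)\bigr)+\frac C{\varepsilon\sqrt T}.
\end{align*}
The right-hand side tends to $\Phi(y_0)-\Phi(y_0+\varepsilon)$, which is small with $\varepsilon$. So the left-hand side tends to zero. The last equation in \eqref{Back} and Proposition~\ref{p:real}(iii) then show that $\sup_{t\le T}|\delta(y_0+,t,\kappa)|\to0$. Since $r=\phi+\delta$, the first limit follows from \eqref{W}.

For $0<z\le z_0$ and $0\le\tau\le1$, put $q(\tau)=r(y_0+,\tau T)$ and $f(z,\tau)=r(y_0-z/T,\tau T)-q(\tau)$. By \eqref{shG},
\[
f(z,\tau)=f(z,0)-2\int_0^\tau\!\!\int_0^z\sinh(f+q)\dd z'\dd\tau',
\]
and $f(z,0)\to J$ uniformly. The function $R_J(z\tau)$ satisfies the same equation with $q=0$ and initial value $J$. Let $d(\tau)=\sup_z|f(z,\tau)-R_J(z\tau)|$. As long as $d\le1$,
\[
d(\tau)\le o(1)+C\int_0^\tau\bigl(d+\eul^{|q|}-1\bigr)\dd\tau',
\]
with $C$ depending on $z_0$ and $J$. The first limit and Gronwall's inequality give $d(1)\to0$.
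\end{proof}

\section{Long-time asymptotics for the IBV problem}\label{s:main}

We return to the original variables, and assume in addition to \eqref{hyp} that
\begin{equation}\label{hyp2}
\int_0^\infty(1+x)\,|\mathrm d\rho_0|<\infty,\qquad g\text{ has bounded variation on bounded intervals}.
\end{equation}
The regularity required of the data in \cite{KST} implies \eqref{hyp2}. Recall the set
\[
\mathcal T=\{s\ge0:\ \nu(t)>\nu(s)\text{ for all }t>s\}.
\]
By \eqref{mass}, $s\in\mathcal T$ means that the characteristic issuing from $(0,s)$ stays in $x>0$ forever. For $s\in\mathcal T$ put
\[
X(s)=-\nu(s)=\eta(s)-\nu_0,\qquad J(s)=\ln\frac{g(s)}{\rho(0+,s)}.
\]
By Theorem~\ref{t:relax}, this characteristic tends to $x=X(s)\ge0$. The number $J(s)$ measures the mismatch between the inflowing density and the density already present at the boundary.

\begin{theorem}\label{t:main}
Let the data satisfy \eqref{hyp} and \eqref{hyp2}, and let $\rho$ be a global solution.
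\begin{enumerate}[\rm(i)]
\item For every $x_0>0$, the sum of $|J(s)|$ over $\{s\in\mathcal T:X(s)>x_0\}$ is finite. Uniformly in $x\ge x_0$,
\begin{equation}\label{main}
\mathcal E(x,t)=\frac{4\sqrt2}{\pi\sqrt t}\sum_{s\in\mathcal T}\sqrt{(X(s)-x)_+}\,\ln\cosh\frac{J(s)}2+o(t^{-1/2}).
\end{equation}
\item Let $s\in\mathcal T$, $X(s)>0$, and $y_0=\eta(s)$. Then $|r(y_0+,t)|\to0$ in the Ces\`aro sense, and
\[
r(y_0-z/t,t)-r(y_0+,t)\to R_{J(s)}(z)\qquad(t\to\infty),
\]
uniformly for $z$ in bounded subsets of $(0,\infty)$. Here $R_J$ is the solution of \eqref{PIII}.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{Reduction to a quarter plane.} Take $x_0>0$, with $x_0<X(s)$ in case (ii), and put $y_-=\nu_0+x_0/2$. By Theorem~\ref{t:relax}, there is $t_0$ such that $\eta(t)<y_-$ for all $t\ge t_0$.

Consider \eqref{rep} at $t=t_0$ for $y>y_-$. Since $\tin$ is monotone in $y$, the term $r_{\rm in}$ satisfies a bound of the form \eqref{BV}, by \eqref{hyp2}. So does the integral term. Indeed, $v$ is bounded, $\tin$ vanishes for large $y$, and $\int(1+|y|)|v_y|\dd y\le C$ by \eqref{omega}. Thus Section~\ref{s:quarter} applies to the quadrant $\{y\ge y_-,\ t\ge t_0\}$.

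\textbf{Step 2.} \emph{The jumps.} Let $Y_*=\sup_{t\ge0}\eta(t)$. For $y>Y_*$, the function $r(\cdot,t_0)$ is continuous because $\rho_0$ is. Each $y\in(y_-,Y_*]$ equals $\eta(s)$ for exactly one $s\in\mathcal T$, namely the last time at which $\eta=y$, and $s<t_0$. As $y'\uparrow y$, we have $\tin(y',t_0)\downarrow s$. Hence \eqref{rep} gives
\[
r(y-,t_0)=\ln g(s)-\int_s^{t_0}v(y,t)\dd t,\qquad r(y+,t_0)=\ln\rho(0+,s)-\int_s^{t_0}v(y,t)\dd t.
\]
So the jump at $y=\nu_0+X(s)$ equals $J(s)$. In particular, these jumps are summable.

\textbf{Step 3.} \emph{Conclusion.} We have $\mathcal E(x,t)=E(y(x,t),t)$, and $y(x,t)-x\to\nu_0$ uniformly. Theorem~\ref{t:quarter} thus gives \eqref{main} locally uniformly. The sum vanishes for large $x$ and $\mathcal E$ is monotone in $x$, so the convergence is uniform in $x\ge x_0$. Part (ii) is Proposition~\ref{p:front}; the shift of time by $t_0$ does not affect the limits.
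\end{proof}

Formula \eqref{main} is the same as \eqref{intro}. By \eqref{E}, it also gives the size of $u_x$ in the mean: along the characteristic that tends to $x>0$, the integral $\int_t^\infty u_x^2\dd t'$ equals twice the right-hand side of \eqref{main}.

We finally turn to the unknown boundary values. Recall that $u(0,t)\rho_b(t)$ is the mass flux through $x=0$.

\begin{corollary}\label{c:slow}
Under the assumptions of Theorem~\ref{t:main}, $u(0,t)\to0$ and $u_x(0,t)\to0$, while
\begin{equation}\label{slow}
\liminf_{t\to\infty}\sqrt t\,\Bigl(u_x(0,t)+2\int_t^\infty u(0,t')\rho_b(t')\dd t'\Bigr)\ge\frac{4\sqrt2}\pi\sum_{s\in\mathcal T}\sqrt{X(s)}\,\ln\cosh\frac{J(s)}2,
\end{equation}
the integral being an improper one.

Suppose moreover that $\rho_0-1$ has compact support and $\nu_0<0$. Then there are numbers $t_*\ge0$ and $\rho_*>0$, depending only on $\rho_0$, such that the right-hand side of \eqref{slow} is positive whenever $g(t_*)\ne\rho_*$.
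\end{corollary}

\begin{proof}
The two limits are part of Theorem~\ref{t:relax}. Since $m=(\rho-1)^2+2(\rho-1)$, we have $u_x(0,t)=\mathcal E(0,t)+2\nu(t)$. Also $\nu'=u(0,\cdot)\rho_b$ and $\nu(\infty)=0$. So the bracket in \eqref{slow} equals $\mathcal E(0,t)\ge\mathcal E(x,t)$. Apply \eqref{main} and let $x\downarrow0$.

For the second statement, consider two global solutions $\rho$ and $\tilde\rho$ with the same initial datum and arbitrary boundary data satisfying \eqref{hyp}. We may assume that $Y_*=\sup\eta\le\tilde Y_*=\sup\tilde\eta$. Both suprema are attained, because they are nonnegative and $\eta,\tilde\eta\to\nu_0<0$. By \eqref{E}, $r$ and $\tilde r$ vanish for all $y$ larger than some $y_1$. For $y>\tilde Y_*$, both satisfy
\[
r(y,t)=r(y,0)-2\int_0^t\!\!\int_y^{y_1}\sinh r\dd y'\dd t',
\]
so they coincide there by Gronwall's inequality. By \eqref{xy}, $x(\tilde Y_*,t)=\tilde x(\tilde Y_*,t)$. Thus $\eta$ and $\tilde\eta$ reach $\tilde Y_*$ at the same times. The last such time $t_*$ and the value $\rho_*=\rho(0+,t_*)$ therefore depend only on $\rho_0$. We have $t_*\in\mathcal T$, $X(t_*)=Y_*-\nu_0>0$, and $J(t_*)=\ln(g(t_*)/\rho_*)$.
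\end{proof}

\begin{remark}
If in addition $u(0,0)<0$, then $\eta$ increases at first, and so $t_*>0$. In this case no smoothness of the data and no compatibility conditions at the corner can prevent the slow decay \eqref{slow}. Both conditions $\nu_0<0$ and $u(0,0)<0$ hold if $\rho_0$ has a deficit near the boundary and a smaller surplus sufficiently far from it.
\end{remark}

\section{Concluding Remarks}

The SW equation on the half-line has a single long-time limit, whatever the size of the data and whatever the inflow density within the bounds \eqref{hyp}. The approach to this limit is governed by the times at which inflow resumes. Such a time contributes to the leading term when the characteristic that enters at that moment stays away from the boundary and the two densities do not match. This effect is not visible on a time interval where $u(0,t)$ keeps its sign and the solution is smooth.

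Corollary~\ref{c:slow} shows that a formulation of the UTM on the infinite time interval cannot, for this equation, be based on rapid decay of the boundary values. Such a formulation has to allow for spectral data that record the jumps $J(s)$.

Formula \eqref{main} gives the amplitude of the oscillations in $x>0$, but not their phases. It also does not cover the layer at $x=0$, where fronts may accumulate. For the total energy $\mathcal E(0,t)$ we have proved convergence to zero and the lower bound \eqref{slow}; its exact rate of decay remains open.

\end{document}
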